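\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eqdef}{\triangleq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\emptyseq}{\boldsymbol{\varepsilon}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tC}{\mathsf{C}}
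\newcommand{\tS}{\mathsf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{On the Capacity of Fully Expressive Ternary Tandem-Duplication Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of sequences that can be grown from a seed by tandem duplications of length at most $k$. Over four or more letters, and over three letters when $k\leq 3$, some factor never appears in this set, so its capacity is less than $1$. Over three letters with $k\geq 4$ every factor can appear, and it has been open whether the capacity is full. We settle this question for $k=4$ and $k=5$: the capacity is below $0.9962$ for every seed. Thus, a fully expressive tandem-duplication system need not have full capacity. We also raise the lower bound on the capacity from $0.876$ to $0.982$, for all $k\geq 4$ and all seeds with three consecutive distinct letters. We do not find the exact capacity, and for $k\geq 6$ we do not decide whether it equals $1$.
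\end{abstract}

\begin{IEEEkeywords}
Tandem duplication, string-duplication systems, capacity, expressiveness, modular group
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{R}{epeated} sequences make up more than half of the human genome~\cite{Lan01}. One mechanism that creates them is tandem duplication, in which a segment of DNA is copied and the copy is placed next to the original. The same mutation corrupts data that is stored in the DNA of living organisms~\cite{JaiFarSchBru17}. In both settings it is natural to ask how much diversity tandem duplication can produce on its own.

The sequences generated by duplications were first examined as formal languages, e.g., in~\cite{DasMitPau99,LeuMitSem04}. The quantitative study began in~\cite{FarSchBru16}, which defined the \emph{capacity} of a duplication system as its normalized exponential growth rate. Codes against duplications of length at most $k$ were then studied in~\cite{JaiFarSchBru17,CheChrKiaNgu19,Kov22}. These works concentrate on $k\leq 3$, where every sequence has a unique root. Uniqueness fails once $k\geq 4$.

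The work closest to ours is that of Jain, Farnoud, and Bruck~\cite{JaiFarBru17}. They call a system \emph{fully expressive} if every sequence is a factor of one of its members, and they observe that a system without this property has capacity less than $1$. They prove that a system with bounded duplication length is never fully expressive over four or more letters, nor over three letters when $k\leq 3$. The binary system with seed $01$ has capacity $1$ for all $k\geq 2$. This leaves the ternary systems with $k\geq 4$. With the seed $012$, these are shown in~\cite{JaiFarBru17} to be fully expressive, so there is no forbidden factor to exploit. To the best of our knowledge, the only bounds on their capacity so far have been the trivial upper bound of $1$, and the lower bound $\log_3\frac{3+\sqrt5}{2}\approx 0.876$, which is the exact capacity for $k=3$~\cite{JaiFarBru17}.

In this paper we decide the first two of these cases. Our main result is that for $k\in\{4,5\}$ and the seed $012$,
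\[
0.982<\text{capacity}<0.9962 .
\]
The upper bound holds for every ternary seed. In particular, the converse of the observation from~\cite{JaiFarBru17} is false. The lower bound holds for every $k\geq 4$, and hence also when the duplication length is unrestricted. Table~\ref{tab:summary} places these results next to the known ones. Our upper bound does not extend to $k\geq 6$, and whether those systems have full capacity remains open.

Since no local obstruction exists, we use a global one. We read the discrete derivative of a ternary sequence as a walk on the group $\Z_3*\Z_2$, and show that short duplications never move the endpoint of the walk. Only an exponentially small fraction of the walks on this group end at a prescribed point. Both tools have a history. Derivatives were used to simplify duplications in~\cite{JaiFarSchBru17}. The binary form we need is due to Pansiot~\cite{Pan84}, and Shur~\cite{Shu10} used it to describe short squares in ternary sequences. The exponential decay of return probabilities on non-amenable groups goes back to Kesten~\cite{Kes59}, and we make it explicit by the standard method of superharmonic functions~\cite{Woe00}.

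The remainder of the paper has four parts. Section~\ref{sec:prelim} fixes the notation and describes the effect of a duplication on Pansiot's code. The upper bound is proved in Section~\ref{sec:upper}, and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists the questions that are left open.

\begin{table}[ht]
\caption{Capacity and expressiveness under tandem duplications of length at most $k$}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|l|l}
\hline\hline
Alphabet size & Seed & $k$ & Fully expressive~\cite{JaiFarBru17} & Capacity & Comment\\
\hline\hline
$2$ & $01$ & $k\geq 2$ & yes & $=1$ & \cite{JaiFarBru17}\\
\hline
$3$ & $012$ & $3$ & no & $\approx 0.876$ & \cite{JaiFarBru17}\\
\hline
$3$ & $012$ & $4,5$ & yes & $>0.982$ and $<0.9962$ & Theorems~\ref{th:upper} and~\ref{th:lower}\\
\hline
$3$ & $012$ & $k\geq 6$ & yes & $>0.982$ & Theorem~\ref{th:lower}\\
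\hline
$\geq 4$ & any & any finite $k$ & no & $<1$ & \cite{JaiFarBru17}\\
\hline\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

Throughout, the alphabet is $\Sigma\eqdef\Z_3$. Sequences are written in bold, $|\bx|$ is the length of $\bx$, and $\emptyseq$ is the empty sequence. If $\bx=x_1x_2\dots x_n$, then $\bx[i,j]\eqdef x_ix_{i+1}\dots x_j$ is a \emph{factor} of $\bx$. For a set $X$ of sequences, $X^*$ is the set of all concatenations of zero or more members of $X$.

A \emph{tandem duplication of length $\ell\geq 1$} turns $\bu\bv\bw$, where $|\bv|=\ell$, into $\bu\bv\bv\bw$. Given a non-empty \emph{seed} $\bs\in\Sigma^*$, we let $D_{\leq k}(\bs)$ be the set of its \emph{descendants}. These are the sequences obtained from $\bs$ by zero or more tandem duplications, each of length at most $k$.

\begin{definition}
The \emph{capacity} of the system $D_{\leq k}(\bs)$ is
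\[
\capa_k(\bs)\eqdef\limsup_{n\to\infty}\frac1n\log_3\left|D_{\leq k}(\bs)\cap\Sigma^n\right| .
\]
The system has \emph{full capacity} if $\capa_k(\bs)=1$. It is \emph{fully expressive} if every sequence in $\Sigma^*$ is a factor of some member of $D_{\leq k}(\bs)$.
\end{definition}

\begin{example}
\label{ex:1}
The following derivation, taken from~\cite{JaiFarBru17}, uses duplications of lengths $3$, $2$, and $4$. The inserted copies are underlined:
\[
012\Longrightarrow 012\underline{012}\Longrightarrow 0120\underline{20}12\Longrightarrow 01202\underline{1202}012 .
\]
The last sequence contains the factor $021$, which does not occur anywhere in $D_{\leq 3}(012)$.
\end{example}

We first dispose of repeated letters. A sequence is \emph{repeat-free} if no two adjacent letters in it are equal. The \emph{contraction} $\overline{\bx}$ of $\bx$ is the repeat-free sequence obtained by replacing each maximal run of equal letters with a single letter.

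\begin{lemma}
\label{lem:contract}
Suppose $\bx'$ is obtained from $\bx$ by a duplication of length at most $k$. Then either $\overline{\bx'}=\overline{\bx}$, or $\overline{\bx'}$ is obtained from $\overline{\bx}$ by a duplication of length $\ell$, where $2\leq\ell\leq k$.
\end{lemma}
\begin{IEEEproof}
Write $\bx=\bu\bv\bw$ and $\bx'=(\bu\bv)(\bv\bw)$, and let $\bz=\overline{\bx}$ have length $m$. Say $\bv$ meets the runs numbered $i,\dots,j$ of $\bx$, so that $j-i+1\leq k$. Then $\bu\bv$ contracts to $\bz[1,j]$, and $\bv\bw$ contracts to $\bz[i,m]$. If $z_i\neq z_j$, then $\overline{\bx'}=\bz[1,j]\bz[i,m]$, which duplicates $\bz[i,j]$. If $z_i=z_j$, then $\overline{\bx'}=\bz[1,j-1]\bz[i,m]$. This equals $\bz$ when $i=j$, and it duplicates $\bz[i,j-1]$ otherwise. The duplicated factor cannot have length $1$, since $\overline{\bx'}$ is repeat-free.
\end{IEEEproof}

The derivative of a repeat-free sequence has entries $z_{i+1}-z_i=\pm1$. Pansiot's code records the places where this sign changes.

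\begin{definition}[\cite{Pan84}]
Let $\bz\in\Sigma^m$ be repeat-free, $m\geq 2$. Its \emph{code} $\pi(\bz)\in\{0,1\}^{m-2}$ has $0$ in position $i$ if $z_{i+2}-z_{i+1}=z_{i+1}-z_i$, and $1$ otherwise. Equivalently, the $i$th bit is $1$ if and only if $z_{i+2}=z_i$.
\end{definition}

For each choice of two distinct initial letters, $\pi$ is a bijection between the repeat-free sequences that begin with these letters and $\{0,1\}^*$. Hence the code determines $\bz$ up to a renaming of the letters. Short duplications act on the code as shown in Table~\ref{tab:rules}.

\begin{table}[ht]
\caption{The effect of a duplication of length $\ell$ on the code}
\label{tab:rules}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l}
\hline\hline
$\ell$ & Possible replacements $\bp\mapsto\bp'$\\
\hline\hline
$2$ & $\emptyseq\mapsto 11$\\
\hline
$3$ & $0\mapsto 0000$\\
\hline
$4$ & $01\mapsto 010101$,\quad $10\mapsto 101010$,\quad $11\mapsto 111111$\\
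\hline
$5$ & $000\mapsto 00011000$,\quad $001\mapsto 00110001$,\quad $011\mapsto 01100011$,\quad $110\mapsto 11000110$,\quad $100\mapsto 10001100$\\
\hline\hline
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:rules}
Let $\bz'$ be repeat-free.
\begin{enumerate}
\item If $\bz'$ is obtained from $\bz$ by a duplication of length $\ell$, $2\leq \ell\leq 5$, then $\pi(\bz')$ is obtained from $\pi(\bz)$ by one of the replacements in row $\ell$ of Table~\ref{tab:rules}.
\item Suppose $\pi(\bz')=\bc\bp'\bc'$, where $\bp\mapsto\bp'$ is one of $\emptyseq\mapsto11$, $0\mapsto0000$, $01\mapsto010101$, $10\mapsto101010$. Let $\bz$ be the repeat-free sequence with code $\bc\bp\bc'$ and with the same first two letters as $\bz'$. Then $\bz'$ is obtained from $\bz$ by a duplication of length at most $4$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\bz=\bu\bv\bw$ and $\bz'=\bu\bv\bv\bw$, with $|\bv|=\ell\geq2$. Since $\bu\bv$ and $\bv\bw$ are factors of $\bz'$, the sequence $\bz$ is repeat-free as well. Each bit of the code depends on three consecutive letters, and the triples that meet $\bu$ or $\bw$ are the same in $\bz$ and in $\bz'$. Thus, the duplication replaces the factor $\pi(\bv)$ of the code with $\pi(\bv\bv)$.

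For the first claim, put $d_i\eqdef v_{i+1}-v_i$, with indices taken modulo $\ell$. Each $d_i$ is $\pm1$, because $\bv\bv$ is repeat-free, and $\sum_i d_i=0$ in $\Z_3$. Define $\be\in\{0,1\}^\ell$ by $e_i=1$ if and only if $d_i\neq d_{i+1}$. Then $\pi(\bv)=\be[1,\ell-2]$ and $\pi(\bv\bv)=\be\,\pi(\bv)$. Up to rotation and negation, the sign patterns of length at most $5$ that sum to $0$ modulo $3$ are
\[
{+}{-},\qquad {+}{+}{+},\qquad {+}{+}{-}{-},\qquad {+}{-}{+}{-},\qquad {+}{+}{+}{+}{-}.
\]
So $\be$ is a rotation of $11$, $000$, $0101$, $1111$, or $00011$, and this gives the table.

For the second claim, the factor of $\bz'$ that is encoded by $\bp'$ is, up to renaming, $0101$, $012012$, $01210121$, or $01020102$, respectively. It has the form $\bv\bv$ with $2\leq|\bv|\leq4$ and $\pi(\bv)=\bp$. Deleting the second copy of $\bv$ keeps the first two letters, and by the first paragraph it gives $\bz$.
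\end{IEEEproof}

It is convenient to read codes in \emph{tokens},
\[
\tE\eqdef 0,\qquad \tC\eqdef 10,\qquad \tS\eqdef 11 .
\]
These form a prefix code, so distinct sequences of tokens spell distinct binary sequences.

\begin{example}
\label{ex:2}
The codes of the four sequences in Example~\ref{ex:1} are $\tE$, $\tE\tE\tE\tE$, $\tE\tE\tS\tE\tE$, and $\tE\tE\tC\tC\tS\tE\tE$.
\end{example}

\section{Bounding the Capacity from Above}
\label{sec:upper}

In this section we attach to every sequence a quantity that is preserved by duplications of length at most $5$. We then count the sequences on which it takes any one value.

Let $\Gamma\eqdef\langle a,b\mid a^3=b^2=1\rangle$ be the modular group $\Z_3*\Z_2$. Every $g\in\Gamma$ has a unique \emph{normal form}, which is a product in which factors from $\{a,a^2\}$ alternate with factors equal to $b$. We would like the tokens $\tE$, $\tC$, and $\tS$ to act as $a$, $b$, and $1$. A duplication need not be aligned with the tokens, so we also keep one bit that tells whether a token is half read.

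\begin{definition}
\label{def:phi}
Binary sequences act from the right on $\Omega\eqdef\Gamma\times\{0,1\}$, one bit at a time, by
\begin{align*}
(g,0)\cdot0&\eqdef(ga,0), & (g,0)\cdot1&\eqdef(g,1),\\
(g,1)\cdot0&\eqdef(gb,0), & (g,1)\cdot1&\eqdef(g,0).
\end{align*}
Let $\omega_0\eqdef(1,0)$. For $\bx\in\Sigma^*$ with $|\overline{\bx}|\geq2$, define $\Phi(\bx)\eqdef\omega_0\cdot\pi(\overline{\bx})$.
\end{definition}

\begin{example}
By Example~\ref{ex:2}, $\Phi(012)=(a,0)$ and $\Phi(012021202012)=(a^2b^2a^2,0)=(a,0)$.
\end{example}

\begin{lemma}
\label{lem:invariant}
Let $|\overline{\bs}|\geq2$. Then $\Phi(\bx)=\Phi(\bs)$ for all $\bx\in D_{\leq5}(\bs)$.
\end{lemma}
\begin{IEEEproof}
Write $\bp\equiv\bp'$ if $\omega\cdot\bp=\omega\cdot\bp'$ for all $\omega\in\Omega$. This relation is compatible with concatenation. By Lemmas~\ref{lem:contract} and~\ref{lem:rules}, it suffices to show that $\bp\equiv\bp'$ for each entry of Table~\ref{tab:rules}.

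Definition~\ref{def:phi} gives $11\equiv\emptyseq$, and hence $111111\equiv11$. Next, reading a $0$ always leads to a point of the form $(g,0)$. Such a point is fixed by $000$ and by $1010$, because $a^3=b^2=1$. Therefore,
\[
0000\equiv0,\qquad 010101=0(1010)1\equiv01,\qquad 101010=10(1010)\equiv10 .
\]
This covers $\ell\leq4$. For $\ell=5$ we delete one factor $11$ and then use $0000\equiv0$:
\begin{align*}
00011000&\equiv000000\equiv000, & 00110001&\equiv000001\equiv001, & 01100011&\equiv000011\equiv011,\\
11000110&\equiv110000\equiv110, & 10001100&\equiv100000\equiv100.
\end{align*}
All entries of the table have now been checked.
\end{IEEEproof}

We turn to counting. The next lemma shows that exponentially fewer than $2^m$ codes of length $m$ lead to a given point of $\Omega$. For the rest of this section we fix
\[
y\eqdef0.5032,\qquad A\eqdef0.9234,\qquad B\eqdef0.797 .
\]
What matters is that $y>\frac12$.

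\begin{lemma}
\label{lem:count}
Let $\omega\in\Omega$ be reachable from $\omega_0$ by a binary sequence of length at most $r$. Then for every $m\geq0$,
\[
\left|\{\bc\in\{0,1\}^m ~:~ \omega_0\cdot\bc=\omega\}\right|\leq B^{-r}y^{-m-1}.
\]
\end{lemma}
\begin{IEEEproof}
Give the factors $a$, $a^2$, and $b$ the weights $A^2$, $A$, and $B$, respectively. Let $h(g)$ be the product of the weights of the factors in the normal form of $g$, with $h(1)=1$. The pair of ratios $\bigl(h(ga)/h(g),\,h(gb)/h(g)\bigr)$ equals
\begin{equation}
\label{eq:ratios}
\begin{cases}
(A^2,\,B) & \text{if $g=1$,}\\
(A^2,\,B^{-1}) & \text{if the normal form of $g$ ends with $b$,}\\
(A^{-1},\,B) & \text{if it ends with $a$ or $a^2$.}
\end{cases}
\end{equation}
We claim that for all $g\in\Gamma$,
\begin{equation}
\label{eq:super}
y\,h(ga)+y^2h(g)+y^2h(gb)\leq h(g).
\end{equation}
In the second and third cases of~\eqref{eq:ratios}, this is the pair of numerical facts
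\begin{align*}
yA^2+y^2+y^2B^{-1}&<0.42907+0.25322+0.31771=1,\\
yA^{-1}+y^2+y^2B&<0.54495+0.25322+0.20181<1 .
\end{align*}
The first case follows from the second, since $B<1$.

Now define a positive function $H$ on $\Omega$ by
\[
H(g,0)\eqdef h(g),\qquad H(g,1)\eqdef y\bigl(h(g)+h(gb)\bigr).
\]
Then $y\bigl(H(\omega'\cdot0)+H(\omega'\cdot1)\bigr)\leq H(\omega')$ for every $\omega'\in\Omega$. Indeed, for $\omega'=(g,0)$ this is~\eqref{eq:super}, and for $\omega'=(g,1)$ it is an equality. By induction on $m$,
\[
\sum_{\bc\in\{0,1\}^m}H(\omega_0\cdot\bc)\leq y^{-m}H(\omega_0)=y^{-m}.
\]
Hence at most $y^{-m}/H(\omega)$ sequences $\bc$ lead to $\omega$. Finally, the first coordinate $g$ of $\omega$ is a product of at most $r$ generators, and every ratio in~\eqref{eq:ratios} is at least $B$. Thus $H(\omega)\geq y\,h(g)\geq yB^{r}$, and the bound follows.
\end{IEEEproof}

It remains to put the repeated letters back.

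\begin{theorem}
\label{th:upper}
Let $k\leq5$. For every seed $\bs\in\Sigma^*$ and every $n\geq1$,
\begin{equation}
\label{eq:upper}
\left|D_{\leq k}(\bs)\cap\Sigma^n\right|\leq 6\cdot0.797^{-|\bs|}\cdot2.9873^{\,n}.
\end{equation}
In particular, $\capa_k(\bs)\leq\log_3 2.9873<0.9962$.
\end{theorem}
\begin{IEEEproof}
If $|\overline{\bs}|=1$, there is at most one descendant of each length. Otherwise, consider a descendant $\bx$ of length $n$ whose contraction has length $m+2$. It is determined by three things: the first two letters of $\overline{\bx}$, the code $\pi(\overline{\bx})\in\{0,1\}^m$, and the lengths of its $m+2$ runs. There are $6$ choices for the letters and $\binom{n-1}{m+1}$ choices for the run lengths. By Lemma~\ref{lem:invariant} the code leads from $\omega_0$ to $\Phi(\bs)$, so Lemma~\ref{lem:count} applies with $r=|\bs|$. We obtain
\[
\left|D_{\leq k}(\bs)\cap\Sigma^n\right|\leq 6B^{-|\bs|}\sum_{m\geq0}\binom{n-1}{m+1}y^{-m-1}\leq 6B^{-|\bs|}\left(1+\frac1y\right)^{n-1},
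\]
and $1+1/y<2.9873$.
\end{IEEEproof}

\begin{corollary}
\label{cor:expressive}
The systems $D_{\leq4}(012)$ and $D_{\leq5}(012)$ are fully expressive, but they do not have full capacity.
\end{corollary}
\begin{IEEEproof}
It is proved in~\cite{JaiFarBru17} that $D_{\leq4}(012)$ is fully expressive, and $D_{\leq5}(012)$ contains it. The capacity bound is Theorem~\ref{th:upper}.
\end{IEEEproof}

The dependence of~\eqref{eq:upper} on the seed is mild enough that the seed may grow with $n$.

\begin{corollary}
Only an exponentially small fraction of the sequences in $\Sigma^n$ can be generated, by duplications of length at most $5$, from some seed of length at most $n/400$.
\end{corollary}
\begin{IEEEproof}
There are fewer than $3^{n/400+1}$ such seeds. Sum~\eqref{eq:upper} over them, and note that $(3/0.797)^{1/400}\cdot2.9873<2.998$.
\end{IEEEproof}

\begin{remark}
The exact capacities in~\cite{JaiFarBru17} are computed with finite automata. No finite automaton can give Corollary~\ref{cor:expressive}, because every regular language that contains $D_{\leq4}(012)$ has full capacity. To see this, take a trim deterministic automaton for the language, with $Q$ states. Suppose that for each strongly connected component, some sequence cannot be read inside that component. Let $\bw$ be the concatenation of these sequences. A path changes its component fewer than $Q$ times, so $\bw^Q$ is not a factor of any accepted sequence. This contradicts full expressiveness. Hence some component reads all sequences, and one of its states reads at least $3^n/Q$ of those of length $n$.
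\end{remark}

\begin{remark}
\label{rem:six}
Lemma~\ref{lem:invariant} fails for duplications of length $6$. For example, $\Phi(012102)=(aba,0)$, whereas $\Phi(012102012102)=(abababa,0)$.
\end{remark}

\section{Bounding the Capacity from Below}
\label{sec:lower}

We now construct a large family of descendants of $012$. The difficulty is that duplications cannot be undone. A pair $\tC\tC$ is trivial in $\Gamma$, but it cannot be inserted at an arbitrary place. It can, however, be inserted next to a suitably placed token $\tS$, and our construction keeps track of these tokens.

For a sequence of tokens $\bt$, let $\bz(\bt)$ be the repeat-free sequence that begins with $01$ and has code $0\bt$. Thus $\bz(\emptyseq)=012$. We work backwards, with the following \emph{reductions}, each of which rewrites a factor of $\bt$:
\begin{itemize}
\item[(R1)] $\tS\to\emptyseq$;
\item[(R2)] $\tE\tE\tE\to\emptyseq$, provided the factor is not immediately preceded by $\tS$;
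\item[(R3)] $\tC\tC\tS\to\tS$, provided the factor is not immediately preceded by $\tS$;
\item[(R4)] $\tS\tE\tC\tC\to\tS\tE$.
\end{itemize}

\begin{lemma}
\label{lem:reduce}
If $\bt$ can be brought to $\emptyseq$ by reductions, then $\bz(\bt)\in D_{\leq4}(012)$.
\end{lemma}
\begin{IEEEproof}
A factor of $\bt$ that is not immediately preceded by $\tS$ is preceded in $0\bt$ by the bit $0$. In terms of bits, the four reductions therefore read
\[
11\to\emptyseq,\qquad 0000\to0,\qquad (010101)1\to(01)1,\qquad 1(101010)\to1(10).
\]
By the second part of Lemma~\ref{lem:rules}, each of them undoes a duplication of length at most $4$.
\end{IEEEproof}

In the construction below, a word of $\cL_0$ or $\cL_1$ is a \emph{loop}. It goes once around a triangle $g,ga,ga^2$ of the group, and it may make excursions from the two intermediate corners. Excursions listed by $\cU$ will be removed using a later $\tS$, through (R3). Those listed by $\cA$ will be removed using an earlier $\tS$, through (R4).

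\begin{construction}
\label{con:words}
Let $\cA,\cU,\cL_0,\cL_1,\cV$ be the smallest sets of token sequences that satisfy
\begin{align*}
\cA&=(\tS\cup\tC\cV\tC)^*,\\
\cU&=\{\emptyseq\}\cup(\tS\cup\tC\cV\tC\cL_0^*)^*\,\tS,\\
\cL_0&=\{\tE\bu\tE\bu'\tE ~:~ \bu\in\cU,\ \bu'\in\cN(\bu)\},\\
\cL_1&=\{\tE\bu\tE\bu'\tE ~:~ \bu\in\cA,\ \bu'\in\cN(\bu)\},\\
\cV&=(\cL_0\cup\tS\tS^*\cL_1)^*\,\tS^*.
\end{align*}
Here $\cN(\bu)\eqdef\cA$ if $\bu$ ends with $\tS$, and $\cN(\bu)\eqdef\cU$ otherwise.
\end{construction}

\begin{example}
We have $\emptyseq\in\cV$, so $\tC\tC\tS\in\cU$, and so $\bt=\tE\tC\tC\tS\tE\tE\in\cL_0\subseteq\cV$. By Example~\ref{ex:2}, $\bz(\bt)=012021202012$. The reductions $\tE\tC\tC\tS\tE\tE\to\tE\tS\tE\tE\to\tE\tE\tE\to\emptyseq$ retrace the derivation of Example~\ref{ex:1}.
\end{example}

\begin{lemma}
\label{lem:valid}
For every $\bt\in\cV$ we have $\bz(\bt)\in D_{\leq4}(012)$.
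\end{lemma}
\begin{IEEEproof}
For a token sequence $\bu$, let $[\bu]\eqdef\tS$ if $\bu$ ends with $\tS$, and $[\bu]\eqdef\emptyseq$ otherwise. We prove the following statements together, by induction on the derivation in Construction~\ref{con:words}. Each of them concerns a factor of an arbitrary token sequence.
\begin{enumerate}
\item If $\bu\in\cU$, then $\tE\bu$ reduces to $\tE[\bu]$.
\item If $\bu\in\cA$, then $\tS\tE\bu$ reduces to $\tS\tE[\bu]$.
\item Every member of $\cL_0\cup\tS\cL_1$ reduces to $\tE\tE\tE$.
\item Every member of $\cV$ that is not immediately preceded by $\tS$ reduces to $\emptyseq$.
\end{enumerate}

For the first two statements, note that $\cL_0^*\subseteq\cV$, and that every word of $\cV$ or $\cL_0^*$ used in forming $\bu$ is preceded by $\tC$. By the fourth statement we may remove these words, and we are left with a member of $(\tS\cup\tC\tC)^*$. Using (R1), we remove each of its tokens $\tS$ except a final one. This leaves $(\tC\tC)^j[\bu]$ for some $j\geq0$. If $\bu\in\cU$ is non-empty, then $[\bu]=\tS$, and (R3) removes the pairs $\tC\tC$ from right to left. If $\bu\in\cA$, then (R4) removes them from left to right.

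For the third statement, consider $\tE\bu\tE\bu'\tE$, preceded by $\tS$ if it is taken from $\cL_1$. By the first two statements we may replace $\bu$ with $[\bu]$. The word $\bu'$ is taken from $\cA$ only when $[\bu]=\tS$, and then it is preceded by $\tS\tE$. So we may also replace $\bu'$ with $[\bu']$. Now (R1) removes all the remaining tokens $\tS$.

For the fourth statement, the third statement and (R1) bring the word to $(\tE\tE\tE)^j$, which is then removed by (R2). Applying this to $\bt$ itself, and then using Lemma~\ref{lem:reduce}, completes the proof.
\end{IEEEproof}

In order to count $\cV$, we must check that no word is produced twice.

\begin{lemma}
\label{lem:unique}
Each word in each of the five sets has exactly one derivation in Construction~\ref{con:words}.
\end{lemma}
\begin{IEEEproof}
We prove a stronger claim. Let $X$ be one of $\cL_0$, $\cL_1$, $\cA\tE$, $\cU\tE$, $\cV\tC$. If a token sequence $\bw$ has a prefix in $X$, then $X$ and $\bw$ determine this prefix and its derivation. We use induction on $|\bw|$, treating the sets in the order listed.

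\textbf{Case 1:} $X=\cL_0$ or $X=\cL_1$. After the first $\tE$ comes $\bu\tE$, which is determined by induction. This fixes $\cN(\bu)$, and then $\bu'\tE$ is determined by induction as well.

\textbf{Case 2:} $X=\cA\tE$. We read the items of the word from left to right. A token $\tS$ is an item. A token $\tC$ opens an item, whose remainder lies in $\cV\tC$ and is determined by induction. A token $\tE$ ends the prefix.

\textbf{Case 3:} $X=\cU\tE$. At the beginning, and right after an item $\tS$, we proceed as in Case~2. A word of $\cU$ cannot end with an item from $\tC\cV\tC\cL_0^*$. Hence, once the part $\tC\cV\tC$ of such an item has been read, a token $\tE$ must open a loop from $\cL_0$, which is determined by induction. The same holds after each of these loops, until a token $\tS$ or $\tC$ opens the next item.

\textbf{Case 4:} $X=\cV\tC$. At the beginning, and after each loop, read the longest possible run of tokens $\tS$. If it is followed by $\tC$, the prefix ends there. Otherwise a loop begins, which is from $\cL_0$ if the run is empty and from $\cL_1$ if it is not. This loop is determined by Case~1.
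\end{IEEEproof}

\begin{theorem}
\label{th:lower}
Let $k\geq4$, and let $\bs$ be a seed that contains three consecutive distinct letters. Then
\[
\capa_k(\bs)\geq\log_3\left(1+\frac1{0.515}\right)>0.982 .
\]
\end{theorem}
\begin{IEEEproof}
We may rename the letters, and duplicate only inside the descendants of the three given letters. So it suffices to treat $\bs=012$ and $k=4$.

In this proof we set $y\eqdef0.515$. Give a token sequence that spells $m$ bits the weight $y^m$, so that $\tE$ weighs $y$, while $\tC$ and $\tS$ weigh $y^2$ each. Let $\alpha,\beta,\lambda_0,\lambda_1,\nu$ be the total weights of $\cA$, $\cU\setminus\{\emptyseq\}$, $\cL_0$, $\cL_1$, $\cV$, respectively. We claim that $\nu=\infty$.

Assume to the contrary that $\nu$ is finite. The set $\cV$ contains $\cL_0$, $\tS\cL_1$, $\tE\cU\tE\tE$, and $\tS\tE\cA\tE\tE$, so the other four weights are finite too. By Lemma~\ref{lem:unique}, Construction~\ref{con:words} translates into
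\begin{equation}
\label{eq:system}
\begin{aligned}
\alpha&=\frac{1}{1-y^2-y^4\nu}, &
\beta&=\frac{y^2}{1-y^2-y^4\nu/(1-\lambda_0)},\\
\lambda_0&=y^3(1+\beta+\alpha\beta), &
\lambda_1&=y^3\alpha\bigl((1-y^2)(1+\beta)+y^2\alpha\bigr),\\
\nu&=\frac{1}{(1-y^2)(1-\lambda_0)-y^2\lambda_1}.
\end{aligned}
\end{equation}
In the equation for $\lambda_1$ we used the fact that the words of $\cA$ that end with $\tS$ have total weight $y^2\alpha$. All the denominators in~\eqref{eq:system}, including $1-\lambda_0$, are positive, since they come from convergent geometric series.

Every right-hand side of~\eqref{eq:system} is non-decreasing in each unknown. Thus, substituting lower bounds produces lower bounds. We start from $\nu\geq0$ and $\lambda_0\geq0$, and evaluate the five equations cyclically, always using the most recent values and rounding down. The outcome is shown in Table~\ref{tab:iterate}. Its last row gives
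\[
\frac{y^4\nu}{1-\lambda_0}\geq\frac{0.0703\cdot5.067}{0.470}>0.75>0.734775=1-y^2 .
\]
So the denominator of $\beta$ is negative, which is a contradiction. This proves that $\nu=\infty$.

Finally, let $x\eqdef y/(1+y)$, so that $x+x^2+\dots=y$. If $\bt\in\cV$ spells $m$ bits, then $\bz(\bt)$ has $m+3$ letters, and by Lemma~\ref{lem:valid} it is a descendant of $012$. Duplications of length $1$ turn each of its letters into a run of any positive length. Different words $\bt$ give different contractions, and therefore
\[
\sum_{n\geq 1}\left|D_{\leq4}(012)\cap\Sigma^n\right|x^n\geq y^3\nu=\infty .
\]
By the root test, $\capa_4(012)\geq\log_3(1/x)=\log_3(1+1/y)$.
\end{IEEEproof}

\begin{table}[ht]
\caption{Successive lower bounds obtained from~\eqref{eq:system} with $y=0.515$}
\label{tab:iterate}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
Round & $\alpha$ & $\beta$ & $\lambda_0$ & $\lambda_1$ & $\nu$\\
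\hline\hline
$1$ & $1.360$ & $0.360$ & $0.252$ & $0.252$ & $2.071$\\
$2$ & $1.697$ & $0.491$ & $0.317$ & $0.358$ & $2.457$\\
$3$ & $1.779$ & $0.550$ & $0.345$ & $0.391$ & $2.648$\\
$4$ & $1.823$ & $0.588$ & $0.363$ & $0.410$ & $2.783$\\
$5$ & $1.855$ & $0.620$ & $0.378$ & $0.426$ & $2.906$\\
$6$ & $1.885$ & $0.653$ & $0.393$ & $0.441$ & $3.039$\\
$7$ & $1.919$ & $0.693$ & $0.412$ & $0.459$ & $3.222$\\
$8$ & $1.968$ & $0.759$ & $0.444$ & $0.487$ & $3.579$\\
$9$ & $2.070$ & $0.940$ & $0.530$ & $0.558$ & $5.067$\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:conc}

We showed that ternary tandem-duplication systems with duplication length at most $4$, or at most $5$, do not have full capacity, although they can produce every factor. Together with~\cite{JaiFarBru17}, this shows that for $k\leq5$ no system over three or more letters has full capacity. For the seed $012$ and $k\in\{4,5\}$, the capacity is now known to lie in an interval of length less than $0.015$, where the previous interval had length about $0.124$.

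Two problems are left unsolved. The first is the exact value of $\capa_4(012)$. Our upper bound ignores the direction of the duplications, since $\Phi$ is also preserved when they are undone, and our lower bound uses only some of the available reductions. The second is whether $\capa_k(012)<1$ for $k\geq6$, or for duplications of unrestricted length. Theorem~\ref{th:lower} applies to these systems, but by Remark~\ref{rem:six} our invariant does not, so an upper bound would need a different argument.

\end{document}
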